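# Parametric Shortest Paths in Narrow Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that in a layered graph with $n$ layers of $w=o(\sqrt{\log n})$ vertices each, whose edge weights are affine in a parameter $\lambda$, the cost of the shortest path has only $n^{1+o(1)}$ pieces. Gusfield's argument (1980) gives $n^{\log w+O(1)}$, and no argument based only on the alternation-free property of shortest paths can do better. Our bound therefore refutes a conjecture of Gajjar & Radhakrishnan (2019), according to which the parametric complexity of every graph is polynomially related to the length of its longest alternation-free sequence of paths. The conjecture fails even for planar graphs.

For $d$ parameters we obtain the bound $n^{O(d)}$, whose exponent is also independent of the width. Both bounds extend to all finite-domain min-sum problems on graphs of bounded pathwidth.

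## 1 Introduction

Let $G$ be a directed acyclic graph with a source $s$ and a sink $t$, and let each edge weight be an affine function of $\lambda\in\mathbb R^d$. The distance from $s$ to $t$ is then concave and piecewise affine in $\lambda$. The *parametric complexity* $\varphi_d(G)$ is the largest number of pieces that this function can have, over all choices of weights. We drop the subscript when $d=1$. Logarithms are to base $2$.

A *layered graph of width $w$ and length $n$* has $n$ layers of $w$ vertices between $s$ and $t$, and each of its edges advances by one layer. Let $\varphi_d(w,n)$ be the maximum of $\varphi_d(G)$ over such graphs. They model dynamic programs with $n$ stages and $w$ states, or equivalently min-plus products of $w\times w$ matrices. A chain of independent binary choices shows that $\varphi_d(2,n)=\Omega(n^d)$ for fixed $d$.

Let $\beta(w)$ be the maximum number of pieces in the cost of a minimum weight perfect matching of a bipartite graph with at most $w$ vertices on each side, when the weights are affine in one parameter. It is known that $\beta(w)\le 2^{O(w)}$ [HY21].

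**Theorem 1 (Main result, almost linear complexity of narrow graphs).** *If $2\le w=o(\sqrt{\log n})$, then*
$$\varphi(w,n)=n^{1+o(1)}.$$
*More precisely, for $2\le w\le\log n$,*
$$\varphi(w,n)\le n\cdot\beta(w)^w\cdot(\log n)^{O(\sqrt{w\log n}\,+\,w\log\log n)}.$$

To our knowledge, the best earlier bound was $n^{\log w+O(1)}$, even for constant $w$. It comes from Gusfield's halving argument [Gus80]. Bounds close to linear were known for special families, such as series-parallel graphs [CHKM17] and thin directed grids [GR19].

Some restriction on the width is necessary. With $m$ levels of recursion and branching factor $k$, the construction of Carstensen [Car83] and Mulmuley & Shah [MS01] has length $O(3^m)$, width $O(mk)$ and $k^m$ pieces (see [GR19, Section 3], before planarization). Hence $\varphi(w,n)$ is superpolynomial once $w=\omega(\log n)$.

For several parameters, Chillara, Gajjar & Raja [CGR26] proved the bound $N^{O(d\log N)}$ for graphs on $N$ vertices (see also [MW26]). In narrow graphs we obtain an exponent that depends on $d$ alone.

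**Theorem 2 (Upper bound with several parameters).** *There is an absolute constant $c$ such that, for each fixed $d$, all large $n$ and all $2\le w\le\sqrt{\log n}/\log\log n$,*
$$\varphi_d(w,n)\le n^{cd}.$$

**Remarks:** (i) The exponent is optimal in Theorem 1, and optimal up to the constant $c$ in Theorem 2. (ii) We do not settle the widths between $\sqrt{\log n}$ and $\log n$. If $\beta(w)=2^{w^{o(1)}}$, then Theorem 1 gives $n^{1+o(1)}$ for all $w\le(\log n)^{1-\varepsilon}$, which would essentially close this gap.

### 1.1 Significance of the main result

***Alternation-free sequences:*** A sequence of distinct $s$-$t$ paths is *alternation-free* if the following holds for all vertices $u,v$: among the paths that visit both, those using any given $u$-$v$ subpath are consecutive. Parametric shortest paths form such a sequence, and Gusfield's argument needs nothing more.

Let $L(G)$ be the length of the longest alternation-free sequence in $G$. In the concluding section of [GR19], Gajjar & Radhakrishnan conjecture that $\varphi(G)\ge L(G)^\gamma$ for a universal constant $\gamma>0$. This would make parametric complexity a combinatorial quantity, up to a polynomial.

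**Corollary 3 (The alternation-free conjecture is false).** *For every $\gamma>0$ there are arbitrarily large planar layered graphs $G$ of constant width with $\varphi(G)<L(G)^\gamma$. There are also arbitrarily large planar graphs $G$, on $N$ vertices, with $\varphi(G)\le L(G)^{O(1/\log\log N)}$.*

*Proof.* By [GR19, Section 6], for all $w$ and $k$ there is a planar layered graph $G$ of width $w$ and length $n=(w-1)2^k$ with $L(G)\ge w^k$. Let $k\to\infty$ with $2\le w\le k^{1/3}$. Theorem 1 gives
$$\varphi(G)\le 2^{(1+o(1))k}\le L(G)^{(1+o(1))/\log w}.$$
Take a constant $w>2^{1/\gamma}$ for the first statement, and $w=\lfloor k^{1/3}\rfloor$ for the second. ∎

***Pathwidth:*** Fernández-Baca & Slutzki [FS94] and Eppstein [Epp18] proved polynomial bounds for parametric problems on graphs of bounded treewidth, with exponents depending on the width. For bounded pathwidth this dependence disappears.

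A *min-sum problem* asks for an assignment to $N$ variables over a finite domain that minimizes a sum of terms. Each value of each term is affine in $\lambda$ or is $\infty$. The graph of the problem joins two variables if they occur in a common term. Minimum $s$-$t$ cut, closure and weighted independent set are examples.

**Corollary 4.** *Fix $k$, $d$ and the domain size. For a min-sum problem whose graph has pathwidth $k$, the optimum has at most $N^{1+o(1)}$ pieces when $d=1$, and $O(N^{cd})$ pieces in general. The same bounds hold for shortest paths in simple directed acyclic graphs with $N$ vertices and pathwidth $k$.*

The reduction is in Appendix A. It is also conjectured in [GR19] that treewidth $k$ permits $N^{\Omega(\log k)}$ pieces, and the evidence offered there comes from graphs of pathwidth $k$. Corollary 4 shows that the conjectured bound is false for pathwidth. We make no claim about treewidth.

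***Algorithms:*** For fixed $w$, one can compute the distance matrices of the two halves of a layered graph recursively, as functions of $\lambda$, and merge them. By Theorem 1, this finds the entire cost function in $n^{1+o(1)}$ arithmetic operations.

### 1.2 Overview of our proof techniques

Because long alternation-free sequences exist, the proof has to use the weights in some further way. We do so through an exchange argument. Suppose disjoint shortest paths cover all the vertices of a layered graph. We show that between consecutive layers they form the *minimum weight perfect matching*, with a number of exceptions that is polynomial in the width and independent of the length. Such a matching depends on only one layer of edges, so it changes rarely as $\lambda$ varies.

This gives a dichotomy for every stretch of layers (Section 2). Either all shortest paths across the stretch follow these matchings almost everywhere, or some vertex is used by none of them. In the first case the distance matrix is cheap to compute. In the second case it factors through a narrower layer. Section 3 turns the dichotomy into a procedure that lowers the width by one while increasing the number of pieces only slightly. Section 4 views the same procedure as a shallow circuit, and counts its outcomes using cuttings and a weighting in the style of Cole [Col87].

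Induction on the size of min-plus matrices, through a split between nonsingular products and products of smaller factor rank, was used by Shitov [Shi14] and by Izhakian & Merlet [IM18] to obtain semigroup identities. Their arguments concern powers of fixed matrices. Here the matrices are unrelated to one another and vary with $\lambda$.

## 2 Shortest paths that cover a layered graph

There is no parameter in this section.

### 2.1 An exchange lemma

Let $\sigma_1,\dots,\sigma_T$ be simple directed cycles, each with at least two arcs, on a set of $r$ vertices. Each arc $(x,y)$ of $\sigma_\tau$ has a real cost $c_\tau(x,y)$. A *journey* is a walk whose successive arcs are taken from cycles with strictly increasing indices. Its cost is the sum of the corresponding arc costs. Empty journeys are allowed.

**Lemma 5.** *If every $\sigma_\tau$ has negative total cost and $T\ge320r^5$, then some closed journey has negative cost.*

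*Proof.* Suppose that no closed journey is negative. Put $g=80r^2$. Some vertex $o$ lies on at least $4gr^2$ of the cycles, and we discard all the others. Next, as long as some arc occurs in at least one but fewer than $4g$ remaining cycles, we discard those cycles. This removes fewer than $4gr^2$ cycles. We are left with a nonempty family of cycles through $o$, in which each arc that occurs does so at least $4g$ times. From now on we use only these cycles.

For a real function $\psi$ on the vertices, replacing $c_\tau(x,y)$ by $c_\tau(x,y)+\psi(x)-\psi(y)$ preserves the costs of cycles and of closed journeys. Make the replacement that maximizes the smallest arc cost. This is a linear program, and since the cycles are negative, its optimum is attained and equals $-E$ for some $E>0$. We will find a better replacement.

Deleting closed subjourneys does not increase the cost of a journey. Therefore every journey costs at least $-rE$.

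**Claim 6.** *Given $g$ of the cycles, all passing through a vertex $y$, there are journeys from $o$ to $y$ and from $y$ to $o$, using only these cycles, whose costs sum to at most $E/10$.*

*Proof of claim.* Assume $y\ne o$, since otherwise empty journeys suffice. Let $F_k(v)$ be the least cost of a journey that ends at $v$ and uses only the first $k$ of the given cycles, where a fee of $3rE$ is added unless the journey starts at $o$. Define $F'_k(v)$ in the same way with $y$ in place of $o$.

These $2r$ quantities lie in $[-rE,3rE]$ and do not increase with $k$. Hence, for some $k$, their sum drops by at most $8r^2E/g=E/10$ between $k-1$ and $k$.

Let $\sigma$ be the $k$-th given cycle, with costs $c$. Each arc $(u,v)$ of $\sigma$ satisfies
$$F_{k-1}(v)-F_k(v)\ \ge\ F_{k-1}(v)-F_{k-1}(u)-c(u,v),$$
and likewise for $F'$. Add the inequalities for $F$ along $\sigma$ from $o$ to $y$, and those for $F'$ along $\sigma$ from $y$ to $o$. Since $F_{k-1}(o)\le0$, $F'_{k-1}(y)\le0$ and $c(\sigma)<0$, we get
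$$F_{k-1}(y)+F'_{k-1}(o)\le E/10 .$$
Neither of the two optimal journeys pays a fee, for then the left side would be at least $3rE-2rE$. ∎

For each arc $e$ that occurs, take $4g$ cycles containing $e$ and divide them, in order, into four groups of $g$. Call the interval of indices spanned by a group a *window* of $e$, and also a window of each end of $e$. For a window $A$ of a vertex $v$, Claim 6 gives a journey from $o$ to $v$ of cost $f_A(v)$ and a journey from $v$ to $o$ of cost $b_A(v)$. Both lie within $A$, and
$$f_A(v)+b_A(v)\le E/10 .$$

Suppose $A$ and $A'$ are disjoint windows of $v$. The first journey for $A$ and the second for $A'$ form a closed journey, in one order or the other. Thus $f_A(v)+b_{A'}(v)\ge0$, and so $f_{A'}(v)\le f_A(v)+E/10$.

The windows of a single arc are pairwise disjoint. Also, any two arcs have a pair of disjoint windows: of their two first windows, the one that ends earlier precedes the second window of the other arc. It follows that $|f_A(v)-f_{A'}(v)|\le3E/10$ for *all* windows $A,A'$ of $v$. Setting $\psi(v)=\max_Af_A(v)$, we obtain
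$$f_A(v)\le\psi(v),\qquad b_A(v)\le 4E/10-\psi(v).$$

Now consider any arc $(x,y)$ of any remaining cycle $\sigma_\tau$. Two of its four windows, say $A$ followed by $A'$, lie strictly on the same side of $\tau$. Travel from $y$ to $o$ within $A$, and from $o$ to $x$ within $A'$. Adding the arc $(x,y)$ of $\sigma_\tau$ at the beginning or at the end yields a closed journey. Hence
$$0\le c_\tau(x,y)+b_A(y)+f_{A'}(x)\le c_\tau(x,y)+\psi(x)-\psi(y)+4E/10 .$$
So $\psi$ raises every arc cost to at least $-4E/10$, contradicting the choice of $E$. ∎

### 2.2 The dichotomy

Consider a graph made of consecutive layers of $r$ vertices each, in which distinct sets of edges have distinct total weights. A *step* is the bipartite graph between two consecutive layers. An edge is a *jump* if it is not in the minimum weight perfect matching of its step. (If a step has no perfect matching, all its edges are jumps.)

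Let $\mathcal P$ contain the shortest $u$-$v$ path for every $u$ in the first layer and $v$ in the last layer for which a path exists.

**Lemma 7.** *Either some vertex lies on no path of $\mathcal P$, or every path of $\mathcal P$ has at most $641r^9$ jumps.*

*Proof.* Assume that $\mathcal P$ covers all the vertices. Call a step *singular* if two paths of $\mathcal P$ meet on one side of it but not on the other. Shortest paths are unique, so the layers in which two of them meet form an interval. Since $|\mathcal P|\le r^2$, there are at most $r^4$ singular steps.

In a nonsingular step, the edges used by $\mathcal P$ form a perfect matching. Fix a maximal stretch of nonsingular steps. Its matchings join up into $r$ disjoint paths, which we call *lanes*. Each path of $\mathcal P$ follows one lane through the stretch. Each lane is part of a path of $\mathcal P$, and so is itself a shortest path.

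Let $\ell_\tau(x)$ be the weight of lane $x$ up to the end of step $\tau$. For an edge of weight $\omega$ from lane $x$ to lane $y$ in step $\tau$, define
$$c_\tau(x,y)=\omega+\ell_{\tau-1}(x)-\ell_\tau(y).$$
Lane edges have cost $0$. If the lanes do not form the minimum weight perfect matching in step $\tau$, then that matching is a permutation of the lanes with negative total cost. One of its cycles, $\sigma_\tau$, is then negative.

A closed journey at $x$ through these cycles describes a path with the same ends as lane $x$: it changes lanes as the journey prescribes and otherwise stays in its lane. The terms $\ell$ telescope, so the weight of this path is the weight of lane $x$ plus the cost of the journey. Hence no closed journey is negative. By Lemma 5, the lanes differ from the minimum matching in fewer than $320r^5$ steps of the stretch.

A path of $\mathcal P$ therefore has at most $r^4+(r^4+1)\cdot320r^5\le641r^9$ jumps. ∎

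## 3 Proof of the main result

We describe a procedure that computes the distance from $s$ to $t$ for a given $\lambda$. We then count how often its intermediate results change with $\lambda$.

### 3.1 Instances, tables and blocks

Let $\Lambda\le n$ be a power of two, at least $2$, to be chosen later. Let $D$ be the least integer with $\Lambda^D\ge n+2$. The integers $1,\dots,\Lambda^D-1$ are called *slots*.

**Instances:** An *instance of width $r$* assigns to each slot $p$ an $r\times r$ matrix $M_p$ over $\mathbb R\cup\{\infty\}$. We view it as a layered graph in which $M_p$ gives the weights in step $p$, with $\infty$ marking a missing edge. Its *value* is the min-plus product $\bigotimes_pM_p$, taken in order. After we add isolated vertices beside $s$ and $t$ and pad with min-plus identity matrices, the distance from $s$ to $t$ is an entry of the value of an instance of width $w$.

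**Ties:** Number the possible edges of an instance by distinct positive integers $\nu(e)$, independently of $\lambda$. Among edge sets of equal weight, prefer the one with the smaller sum $\sum_e2^{\nu(e)}$. For any one $\lambda$, this amounts to adding $\varepsilon2^{\nu(e)}$ to each weight for a small $\varepsilon>0$. Thus shortest paths and minimum matchings are unique, and Lemma 7 applies to them.

**Tables:** A *table* for an interval of slots lists, for each $u$ in its first layer and $v$ in its last, either one $u$-$v$ path or nothing. The minimum of several tables keeps the best path in each entry. The product $\otimes$ of tables for adjacent intervals keeps the best concatenation in each entry. We regard $M_p$ as a table of single edges, and write $W(I)$ for the table of shortest paths across $I$. In an equation between matrices, a table stands for its matrix of weights.

**Blocks:** For $1\le i\le D$, a *block of height $i$* is the set of slots lying strictly between two consecutive multiples of $\Lambda^i$. Its *own slots* are the $\Lambda-1$ multiples of $\Lambda^{i-1}$ in it. If $i\ge2$, these separate $\Lambda$ blocks of height $i-1$, its *children*. The children and own slots of a block are its *parts*. A *run* is a possibly empty sequence of consecutive parts of one block.

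Each slot is an own slot of exactly one block. The block of height $D$ is the *root*.

### 3.2 Reducing the width by one

Fix the least integer $h$ with $2^h>641w^9$, so that $h=O(\log w)$. One *round* takes an instance $(M_p)$ of width $r$, where $2\le r\le w$, and produces an instance $(N_p)$ of width $r-1$.

**Paths with few jumps:** For $0\le j\le h$ we define a table $H_j(K)$ for each slot or block $K$, and a table $H_j[J]$ for each run $J$.

For a slot $p$, let $H_0(p)$ consist of the minimum weight perfect matching of $M_p$ (it is empty if there is none), and let $H_j(p)=M_p$ for $j\ge1$. For a block $K$, let $H_j(K)$ be the table of the run of all its parts. The tables of an empty run are the identity. For a nonempty run,
$$H_0[J]=\bigotimes_{K\in J}H_0(K),\qquad H_j[J]=\min_{K\in J}\ H_{j-1}[J_{<K}]\otimes H_j(K)\otimes H_{j-1}[J_{>K}],\tag{1}$$
where $J_{<K}$ and $J_{>K}$ are the portions of $J$ before and after $K$.

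**Claim 8.** *Each entry of $H_j[J]$ is at least as good as every path across $J$ that has the same ends and fewer than $2^j$ jumps.*

*Proof.* This is clear for $j=0$. For $j\ge1$, let $K$ be the first part by whose end the path has made at least $2^{j-1}$ jumps, or the last part if there is no such part. The path has fewer than $2^{j-1}$ jumps before $K$, and fewer than $2^{j-1}$ after $K$. Apply induction on $j$ to these two portions. If $K$ is a block, apply induction on the height to the portion inside $K$. ∎

**Good and bad blocks:** For every run $J$, compute
$$P[J]=\bigotimes_{K\in J}H_h(K)$$
by repeatedly halving $J$. We write $P[I]$ when the run consists of all parts of the block $I$.

Declare every slot to be *good*. A block $I$ is *good* if all its parts are good and $H_h(I)=P[I]$ as tables; otherwise it is *bad*. By induction on the height, $H_h(K)=W(K)$ for every good $K$, and $P[J]=W(J)$ for every run of good parts.

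**The narrower instance:** For every bad block $I$ we construct an $r\times(r-1)$ matrix $X_I$ and an $(r-1)\times r$ matrix $Y_I$ such that
$$W(I)=X_I\otimes\Big(\bigotimes_{p\in I}N_p\Big)\otimes Y_I.\tag{2}$$
Each $N_p$ not specified below is the identity matrix of size $r-1$. In particular, this applies to all slots inside a good block.

*(a) All parts of $I$ are good.* Then $W(I)=P[I]\ne H_h(I)$. By Claim 8, some path of $W(I)$ has at least $2^h$ jumps. By Lemma 7, some vertex lies on no path of $W(I)$. Take the first such vertex in a fixed order, and let $x$ range over the other $r-1$ vertices of its layer.

If a path of $W(I)$ starts at $u$ and visits $x$, let $X_I(u,x)$ be the weight of its portion from $u$ to $x$. If a path of $W(I)$ visits $x$ and ends at $v$, let $Y_I(x,v)$ be the weight of its portion from $x$ to $v$. These portions are shortest paths, so the entries are well defined. All other entries are $\infty$.

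Every finite sum $X_I(u,x)+Y_I(x,v)$ is the weight of a $u$-$v$ path, and the shortest one is among them. This proves (2).

*(b) $I$ has bad children $K_1,\dots,K_k$, in this order.* Let $J_0,\dots,J_k$ be the runs of good parts before, between and after them. For $1\le i<k$, the run $J_i$ begins with an own slot $p_i$ of $I$. Set
$$X_I=P[J_0]\otimes X_{K_1},\qquad N_{p_i}=Y_{K_i}\otimes P[J_i]\otimes X_{K_{i+1}},\qquad Y_I=Y_{K_k}\otimes P[J_k].$$
Then (2) for $I$ follows by substituting (2) for each $K_i$.

This completes the round. If the root is good, then the value of $(M_p)$ is $H_h(\mathrm{root})$. Otherwise, (2) recovers it from the value of $(N_p)$. We perform the rounds $r=w,\dots,2$ for every $\lambda$. The value of the last instance, which has width $1$, is a plain sum.

### 3.3 Counting the pieces

Let $d=1$. Throughout, we ignore finitely many values of $\lambda$.

For a matrix $M$ depending on $\lambda$, let $|M|$ be the least number of intervals into which the line can be cut so that, on each, every entry is affine or is identically $\infty$. For a table $T$, define $|T|$ by requiring that, on each interval, every entry is either empty or a fixed path whose edges all have affine weights. Continuity is not required.

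We use the theorem of Hart & Sharir [HS86] that the lower envelope of $k$ line segments has $O(k\,\alpha(k))$ pieces, where $\alpha$ is the inverse Ackermann function.

**Fact 9.** *For tables, and for matrices, with at most $w$ rows and columns,*
$$|\min(T_1,\dots,T_k)|\le O(w^2\log 2k)\sum_i|T_i|,\qquad |T\otimes T'|\le w^{O(1)}\,(|T|+|T'|).$$

*Proof.* Cut the line into $O(\sum_i|T_i|/k)$ intervals, each containing at most $k$ breakpoints of the $T_i$. On such an interval, an entry of the minimum is the lower envelope of at most $2k$ segments, with ties between collinear segments resolved in a fixed order. It therefore has $O(k\log 2k)$ pieces. Summing over intervals and entries gives the first bound.

For the second, apply the same argument to each entry of the product. It is the best of at most $w$ candidates, each with at most $|T|+|T'|$ pieces. ∎

Fix $a=(\log n)^{C}$, where $C$ is a sufficiently large absolute constant. Since $w\le\log n$ and $\Lambda\le n$, we may use $a$ to absorb the factors arising from a bounded number of applications of Fact 9.

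For a nonnegative function $f$ on blocks, define
$$\langle f\rangle=\sum_I(2a)^{D-\operatorname{height}(I)}f(I),\qquad f^{\downarrow}(I)=\sum_{K\text{ a child of }I}f(K).$$
Then $f(\mathrm{root})\le\langle f\rangle$ and $\langle f^\downarrow\rangle\le\langle f\rangle/(2a)$. Consequently,
$$f\le af^\downarrow+g\quad\Longrightarrow\quad\langle f\rangle\le2\langle g\rangle.\tag{3}$$
Let $m(I)$ be the sum of $|M_p|$ over the own slots of $I$. The *size* of the instance is $S=\langle m\rangle$. Because of this weighting, the loss of a factor $a$ per level is paid once in total, and not once in every round.

**Lemma 10 (Main lemma).** *There is a number $B=\beta(w)\,(\Lambda\log n)^{O(\log w)}$ such that a round turns an instance of size $S$ into an instance of size at most $BS$. Moreover, $|H_h(\mathrm{root})|\le BS$, and the status of the root (good or bad) together with $X_{\mathrm{root}}$ and $Y_{\mathrm{root}}$ has at most $BS$ pieces.*

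*Proof.* Let $y_j(I)$ be the maximum of $|H_j[J]|$ over the runs $J$ of $I$.

We have $|H_0(p)|\le\beta(w)|M_p|$. The tables $H_0$ have at most one entry in each row, so multiplying them creates no new breakpoints. Thus $y_0\le y_0^\downarrow+\beta(w)m$, and (3) gives $\langle y_0\rangle\le2\beta(w)S$.

A block has fewer than $2\Lambda$ parts. For $j\ge1$, equation (1) and Fact 9 therefore give
$$y_j\le a\,(y_j^\downarrow+m+4\Lambda y_{j-1}).$$
By (3), $\langle y_j\rangle\le2aS+8a\Lambda\langle y_{j-1}\rangle$. Hence
$$\langle y_h\rangle\le2\beta(w)\,(10a\Lambda)^h\,S.\tag{4}$$

Next, let $q(I)=|H_h(I)|+\sum_J|P[J]|$, where the sum is over the $O(\Lambda^2)$ runs of $I$. Each $P[J]$ is formed by at most $\log2\Lambda$ levels of products, and each level costs a factor $w^{O(1)}$. So $q\le y_h+\Lambda^{O(\log w)}(y_h^\downarrow+m)$, and
$$\langle q\rangle\le\Lambda^{O(\log w)}\,(\langle y_h\rangle+S).\tag{5}$$

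Finally, let $z(I)$ be the number of intervals needed to make the status of $I$ constant and, where $I$ is bad, to make $X_I$ and $Y_I$ affine. Overlay the breakpoints counted by $q(I)$ and $z^\downarrow(I)$. On each resulting interval, the statuses of $I$ and of its children are constant.

In case (a), the paths of $P[I]$ are fixed on the interval. So is the chosen unused vertex, and $X_I,Y_I$ are affine. In case (b), each of $X_I$, $Y_I$ and $N_{p_i}$ is a fixed product of at most three affine matrices, and so has $w^{O(1)}$ pieces on the interval.

Write $m'$ for the analogue of $m$ in the new instance. We have shown that
$$z\le a\,(z^\downarrow+q),\qquad m'\le a\Lambda\,(z^\downarrow+q).$$
By (3), $\langle z\rangle\le2a\langle q\rangle$, and then $\langle m'\rangle\le2a\Lambda\langle q\rangle$. The lemma follows from (4), (5) and $h=O(\log w)$. ∎

*Proof of Theorem 1.* Let $S_r$ be the size of the instance of width $r$, and let $\pi_r$ be the number of pieces of its value. Clearly $\pi_1\le S_1$. Lemma 10 and equation (2) give
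$$S_{r-1}\le BS_r,\qquad\pi_r\le a\,(2BS_r+\pi_{r-1}).$$
By induction, $\pi_r\le(3aB)^{r-1}S_r$. The original matrices are affine, so $S_w\le(2a)^D\Lambda^D\le(2a)^D\Lambda(n+2)$. Therefore
$$\varphi(w,n)\le n\cdot\beta(w)^w\cdot(\log n)^{O(D)}\cdot(\Lambda\log n)^{O(w\log w)}.$$
Choose $\log\Lambda=\lceil\sqrt{(\log n)/w}\,\rceil$. Then both $D$ and $w\log\Lambda$ are $O(\sqrt{w\log n})$. Since $\log w\le\log\log n$, this is the second bound of the theorem.

For completeness, we recall why $\beta(w)\le2^{O(w)}$. There are at most $2^w$ choices for the set of vertices matched to the first half of one side. Each choice leaves two independent problems, and so contributes at most $2\beta(\lceil w/2\rceil)$ lines to the lower envelope. Hence $\beta(w)\le2^{w+1}\beta(\lceil w/2\rceil)$.

When $w=o(\sqrt{\log n})$, we have $\beta(w)^w\le2^{O(w^2)}=n^{o(1)}$, and the power of $\log n$ is also $n^{o(1)}$. ∎

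## 4 Upper bound with several parameters

We need the weighted form of the cutting lemma [CF90, Mat91].

**Fact 11.** *Given finitely many hyperplanes in $\mathbb R^d$ with nonnegative weights, and $\rho\ge1$, one can divide $\mathbb R^d$ into at most $C_d\rho^d$ possibly unbounded simplices so that the hyperplanes meeting the interior of any one simplex carry at most a $1/\rho$ fraction of the total weight. The constant $C_d$ depends only on $d$.*

*Proof of Theorem 2.* Use the procedure of Section 3.2 with $\log n\le\Lambda<2\log n$, so that $D=O(\log n/\log\log n)$.

**The procedure as a circuit:** In each round, use one gate for each table $H_j[J]$, each table $P[J]$, each triple (status of $I$, $X_I$, $Y_I$), and each matrix $N_p$. Compute each matching $H_0(p)$ by at most $w$ successive shortest augmenting paths. Each of these is found by repeated min-plus squaring in the residual graph, so a matching takes $O(w\log w)$ gates. Sum the instance of width $1$ along the tree of blocks, and recover the values of the wider instances with $w-1$ further gates.

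There is a number $Q=(\log n)^{O(1)}$, with $Q\ge\log n$, for which the following hold.

- The circuit has at most $nQ$ gates, and each feeds at most $Q$ others.
- Once the paths, statuses and infinite entries in the inputs of a gate are fixed, its choices are determined by a fixed list of at most $Q$ comparisons between sums of input weights. (Compare all pairs of candidates for every entry.)

To bound the depth, suppose that at the start of a round the matrices in the own slots of every block of height $i$ are available at depth $i+\theta$. By induction on $i$ and $j$, the tables $H_j[J]$ of such a block are available at depth $i+j+\theta+O(w\log w)$. The tables $P[J]$ need $O(\log\Lambda)$ further levels. Another induction on $i$ shows that the triple of the block, and the matrices $N_p$ in its own slots, are available at depth $i+\theta+O(w\log w+\log\Lambda)$.

A round thus increases $\theta$ by $O(w\log w+\log\Lambda)$. The depth of the whole circuit is
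$$D+O(w^2\log w+w\log\Lambda)=O(\log n/\log\log n).$$

**Subdividing the parameter space:** Let $\Delta\subseteq\mathbb R^d$ be open and convex. The original matrices are *settled* on $\Delta$. If all inputs of a gate are settled, its comparisons are between affine functions, and they define at most $Q$ hyperplanes. The gate is *settled* if none of these hyperplanes meets $\Delta$, and *active* otherwise. The output of a settled gate is combinatorially fixed and has affine weights on $\Delta$. Every unsettled gate is either active or downstream of an active gate.

Give a gate $g$ the weight $(3Q^2)^{\delta(g)}$, where $\delta(g)$ is the length of the longest directed path starting at $g$. The total weight strictly downstream of $g$ is at most the weight of $g$ multiplied by
$$\sum_{k\ge1}\Big(\frac{Q}{3Q^2}\Big)^k\le\frac1{2Q}.$$
Let $\Phi(\Delta)$ be the total weight of the active gates.

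Give each hyperplane of an active gate the weight of that gate. These weights sum to at most $Q\,\Phi(\Delta)$. Apply Fact 11 with $\rho=2Q^2$, and let $\Delta'$ be a nonempty intersection of $\Delta$ with the interior of one of the simplices.

The gates active on both $\Delta$ and $\Delta'$ have total weight at most $\Phi(\Delta)/(2Q)$. Every other gate active on $\Delta'$ is strictly downstream of a gate active on $\Delta$, so these gates also have total weight at most $\Phi(\Delta)/(2Q)$. Hence
$$\Phi(\Delta')\le\Phi(\Delta)/Q.$$

Start with $\Delta=\mathbb R^d$ and recurse. The bounds on size and depth give $\Phi(\mathbb R^d)\le Q^{O(\log n/\log\log n)}$. After $O(\log n/\log\log n)$ levels of recursion we have $\Phi<1$ in every cell. All gates are then settled, and the distance from $s$ to $t$ is affine on the cell. The closures of the cells cover $\mathbb R^d$, so
$$\varphi_d(w,n)\le\big(C_d(2Q^2)^d\big)^{O(\log n/\log\log n)}.$$
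For large $n$ we have $C_d\le\log n$, and the right side is at most $n^{cd}$ for an absolute constant $c$. ∎

## 5 Conclusion

In narrow graphs, alternation-free sequences can be longer than any realizable sequence by an unbounded power. They miss the fact that disjoint shortest paths covering a long stretch must also be jointly optimal in almost every step.

We know that $\varphi(w,n)$ is almost linear for $w=o(\sqrt{\log n})$ and superpolynomial for $w=\omega(\log n)$. We expect the transition to occur at the upper end.

**Conjecture 12.** *For every $\varepsilon>0$ and $2\le w\le(\log n)^{1-\varepsilon}$, we have $\varphi(w,n)=n^{1+o(1)}$.*

By Theorem 1, a counterexample would give $\beta(w)\ge2^{w^{\Omega(1)}}$ for infinitely many $w$. For fixed $w$, we also leave open whether the factor $n^{o(1)}$ in Theorem 1 can be made polylogarithmic, and whether the exponent in Theorem 2 can be lowered to $d+o(1)$.

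## Appendix A: Graphs of bounded pathwidth

*Proof of Corollary 4.* Take a path decomposition with at most $N$ bags, each of size at most $k+1$.

For a min-sum problem, make one layer per bag, whose vertices are the assignments to that bag. Join assignments in consecutive layers if they agree on their common variables, and attach $s$ and $t$ to the first and last layers. The variables of each term lie together in some bag. Choose one such bag, and add the value of the term to the edges entering its layer. The $s$-$t$ paths now correspond to the global assignments, with the same costs.

For shortest paths in a directed acyclic graph, assign each of its at most $kN$ edges to a bag containing both ends. Scan the bags in order, using one step to accept or reject each edge. A state records, for every vertex of the current bag, the number of accepted outgoing edges minus the number of accepted incoming edges. We allow only the values $-1,0,1$, so there are at most $3^{k+1}$ states. When a vertex leaves the decomposition, we require the value $1$ for $s$, the value $-1$ for $t$, and $0$ for any other vertex. In an acyclic graph, the edge sets that pass these tests are exactly the $s$-$t$ paths.

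In both cases we obtain a layered graph of constant width and length $O(N)$, to which Theorems 1 and 2 apply. ∎
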